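\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\vc}{\mathbf}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\RB}{\mathrm{RB}}
\newcommand{\NRB}{\mathrm{NRB}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\fav}{\mathrm{top}}

\begin{document}
\title{\bf When can mechanisms with and without money be blended?\\
Optimal mechanisms and a separation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In hybrid social choice, a decision concerns both bidders, who can be charged, and experts, who cannot. Caragiannis, Filos-Ratsikas, Nath and Voudouris introduced this problem and studied it for one expert, one asset and two bidders. We treat general environments. For single-parameter bidders, under arbitrary feasibility constraints, we let the expert buy a lottery with a uniformly random budget of artificial money. This mechanism is truthful, and its welfare falls short of the optimum by at most a quarter of the expert's stake, which is best possible. In the original ownership transfer model, it has approximation ratio $4-2\sqrt2\approx1.172$ for any number of bidders. This is tight as the number of bidders grows, and it improves on the ratio $1.25$ known for two. With two parameters per bidder, in contrast, no truthful mechanism has a better worst-case additive loss than VCG with the expert ignored. Finally, for unrestricted valuations over at least three options, every truthful mechanism that can select each option with certainty is, almost everywhere, a fixed lottery between dictatorships of the experts and a mechanism that ignores them. This connects the theorems of Hylland and Roberts.
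\end{abstract}

\section{Introduction}\label{sec:intro}

The theory of truthful collective choice has two well-developed halves. If every participant can be charged, the VCG mechanism \citep{V61,C71,G73} maximizes social welfare, and on unrestricted valuations its affine variants are essentially the only deterministic alternatives \citep{R79}. If nobody can be charged, unrestricted preferences and unanimity leave only dictatorships \citep{Gib73,S75} and lotteries over them \citep{Gib77,H80}.

Many decisions belong to neither half. A regulator has a view on who should acquire a company, and a residents' council has a view on who should receive the concessions of a city. The firms can pay, but payments to or from the regulator or the council are out of the question. \citet{CFNV18} call this \emph{hybrid social choice}. For one expert, one asset and two bidders, they design a truthful $5/4$-approximation of the optimal welfare and prove a lower bound of $1.141$. They ask what happens with more bidders, more experts, several assets under combinatorial constraints, other weights for the expert, and revenue objectives.

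A basic question lies behind all of these. One can always toss a coin to decide between running VCG on the bids and obeying an expert. Such a mechanism never looks for an option that is good for both sides. When can a truthful mechanism do better, and what should replace VCG when it can?

\subsection{Our contribution and techniques}\label{sec:contributions}

We show that the answer depends on the dimension of the bidders' private information. We measure money in units of an expert's stake, so that her values range from $0$ to $1$. We evaluate a mechanism by its approximation ratio and by its \emph{regret}, the worst-case additive loss of welfare. With one expert, ignoring her has regret $1$, and the coin toss has ratio $2$. Table~\ref{tab:results} lists our bounds. There are three main results.

\begin{itemize}
\item \emph{With one parameter per bidder, the two sides can be blended.} For every single-parameter environment, we give truthful mechanisms with regret $1/4$ and with ratio $5/4$. For a single asset and the objective of \citet{CFNV18}, in which the bids are divided by the highest one, we obtain ratio $4-2\sqrt2$. All three constants are optimal, already for one asset and publicly known bids, as the number of bidders grows. We also find the optimal ratio for every weight of the expert and give a revenue guarantee.

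\item \emph{With two parameters, the gain in regret disappears.} There is a combinatorial auction with $n$ bidders, each interested in two publicly known bundles, in which every truthful mechanism has regret at least $1-1/n$. So the optimal regret jumps from $1/4$ for single-minded bidders to $1$ for two-minded bidders.

\item \emph{With unrestricted valuations, the two sides separate.} Take at least three options and any numbers of experts and bidders. Suppose that a truthful mechanism can select each option with probability arbitrarily close to $1$. Then, outside a null set of profiles, it is a fixed lottery between dictatorships of the experts and a mechanism that depends only on the bids. We assume no continuity or measurability.
\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{llccl}
\hline
environments & measure & one expert & $k$ experts & theorems\\
\hline
one asset, normalized bids & ratio & $4-2\sqrt2$ & & \ref{thm:nrb}, \ref{thm:lower}\\
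single-parameter & regret & $1/4$ & $[k-1,\,k-\frac34]$ & \ref{thm:rb}, \ref{thm:lower}, \ref{thm:many}\\
 & ratio & $5/4$ & $[k,\,k+\frac14]$ & \ref{thm:rb}, \ref{thm:lower}, \ref{thm:many}\\
two-parameter, or all & regret & $1$ & $k$ & \ref{thm:two}, \ref{thm:many}\\
all & ratio & $2$ & $k+1$ & \ref{thm:many}\\
\hline
\end{tabular}
\caption{The best guarantee that truthful mechanisms can give throughout each class of environments. Single numbers are tight. Intervals give a lower and an upper bound.}\label{tab:results}
\end{table}

Our mechanisms treat the expert as a consumer. The price of an option is the welfare that the bidders lose if it is selected, and the expert buys her favorite affordable lottery. With a fixed budget this is not truthful for the bidders: a higher bid makes a bidder cheaper, and the expert may spend the savings on somebody else. A uniformly distributed budget cancels this income effect. This is an instance of the law of demand of \citet{H83}.

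The impossibility results for several parameters all come from one inequality (Lemma~\ref{lem:shift}). Roughly, it says that the effect of a change in the expert's report can only grow if a multiple of her report is also added to a bidder's bid. For large multiples that bidder agrees with the expert, and the outcome is easy to predict. This limits the expert's influence at every other profile.

\subsection{Related work}\label{sec:related}

The closest work is that of \citet{CFNV18}, which combines approximate mechanism design with money \citep{NR01} and without money \citep{PT09}. We know of no earlier bounds for their problem with more than two bidders. Their lower bound of $5/4$ for mechanisms that always sell does not apply to ours, which may leave the asset unsold. The constant $5/4$ in Table~\ref{tab:results} concerns a different objective.

Buying lotteries with artificial money goes back to \citet{HZ79}. \citet{H83} proved that market demand is monotone if individual demand satisfies the weak axiom of revealed preference and income has a decreasing density. Lemma~\ref{lem:demand} is a version of his theorem, and we include a direct proof that needs neither differentiability nor exhaustion of the budget. What is new is its use to meet the monotonicity condition of \citet{M81} when the prices come from strategic bids. \citet{GS23} study minimax regret in a delegation problem with one agent and no bidders.

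\citet{H80} characterized unanimous truthful cardinal voting rules as random dictatorships; see also \citet{DPS07}. \citet{BBS98} study such rules without unanimity and derive strong restrictions from differentiability. \citet{FM14} and \citet{BG18} bound their welfare, and our last proof uses the device, familiar from this literature, of hiding a good option among many similar ones. \citet{MMP18} extend Roberts' theorem beyond quasi-linear utilities, for deterministic mechanisms in which all agents can pay.

The nearest precedent for our impossibility technique is due to \citet{CW26}. For two agents without money and a unanimous rule on a strictly convex body, they shift one report along the other and show that every menu is a Minkowski summand of the body. Lemma~\ref{lem:range} is a statement of the same kind. It allows the other agents to pay, and it needs neither unanimity nor strict convexity.

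\subsection{Roadmap}

Section~\ref{sec:prelim} sets up the model. Sections~\ref{sec:rb} and~\ref{sec:asset} contain the mechanisms and the matching lower bounds. Section~\ref{sec:two} treats two-parameter bidders, Section~\ref{sec:unrestricted} proves the separation theorem, and Section~\ref{sec:many} gives the bounds for several experts. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

There are $n$ bidders, $k\geq1$ experts and a finite set $\calO$ of $m$ \emph{options}. We write $\Delta\subseteq\R^{\calO}$ for the set of lotteries and $e_o$ for the lottery that selects $o$ with certainty. Expert $j$ has a private valuation $v_j\in[0,1]^{\calO}$ with minimum $0$ and maximum $1$.

An \emph{environment} specifies, for each bidder $i$, a public map $a_i:\calO\to\R_{\geq0}^{d_i}$. The bidder has a private type $w_i\in\R_{\geq0}^{d_i}$ and values option $o$ at $w_i\cdot a_i(o)$. The environment is \emph{single-parameter} if all $d_i=1$. This covers, for example, auctions with any constraint on the set of winners, sponsored search and public projects. In the \emph{single-asset} environment, the options are the bidders and the no-sale option $\oslash$, and $a_i$ is the indicator of option $i$.

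A mechanism maps each profile $(\vc v,\vc w)$ to a lottery $x(\vc v,\vc w)$ and to expected payments of the bidders. It is \emph{truthful} if, whatever the others report, a true report maximizes each expert's expected value and each bidder's expected value minus payment. Let
\[
W(o)=\sum_i w_i\cdot a_i(o),\qquad \SW(o)=W(o)+\sum_j v_j(o).
\]
The \emph{regret} of a mechanism is the supremum over profiles of $\max_o\SW(o)-\E[\SW]$. Its \emph{approximation ratio} is the supremum of $\max_o\SW(o)/\E[\SW]$. Until Section~\ref{sec:unrestricted} there is one expert, whose valuation is $v$.

\subsection{Reasoning about truthfulness}

It is convenient to let an expert report any vector in $\R^{\calO}$. A non-constant report is rescaled affinely to have minimum $0$ and maximum $1$, and a constant report is replaced by a fixed valuation. This preserves truthfulness. An expert is then a bidder whose payment is always zero, and we call both \emph{agents}.

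Fix the reports of all agents but one. Let $q(u)$ be her expected allocation when she reports $u$; this is $\E[a_i(o)]$ for bidder $i$ and the lottery itself for an expert. Let $U(u)$ be her utility when $u$ is also her type. Truthfulness says that
\begin{equation}\label{eq:sub}
U(u')\geq U(u)+(u'-u)\cdot q(u)\qquad\text{for all }u,u'.
\end{equation}
Any pair $(U,q)$ that satisfies \eqref{eq:sub} on a convex set also satisfies
\begin{gather}
(u'-u)\cdot\bigl(q(u')-q(u)\bigr)\geq0,\label{eq:mon}\\
U(u')-U(u)=\int_0^1(u'-u)\cdot q\bigl(u+\tau(u'-u)\bigr)\ud\tau.\label{eq:env}
\end{gather}
Indeed, \eqref{eq:mon} is the sum of two instances of \eqref{eq:sub}. It makes the integrand in \eqref{eq:env} monotone, and \eqref{eq:sub} places $U(u')-U(u)$ between its lower and upper Riemann sums.

Conversely, truthful payments for $q$ exist if and only if $q$ is \emph{cyclically monotone}, that is, $\sum_l(u^{l+1}-u^l)\cdot q(u^l)\leq0$ around every finite cycle of types \citep{Ro87}. For a single-parameter bidder, this just means that $q$ is non-decreasing. The payment $uq(u)-\int_0^uq(t)\ud t$ is then truthful, non-negative and individually rational in expectation \citep{M81}. Our mechanisms use this payment, so we describe only their lotteries.

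\section{Random-budget mechanisms}\label{sec:rb}

Given the bids, let $M=\max_oW(o)$, and let the \emph{price} of option $o$ be $p(o)=M-W(o)$. Number the options, and rank the lotteries lexicographically by $(v\cdot x,x_1,\dots,x_m)$. This is the expert's preference with a tie-breaking rule that does not depend on the bids. For a budget $\beta\geq0$, let $\xi(p,\beta)$ be the highest-ranked lottery with $p\cdot x\leq\beta$. It exists because some option has price zero. As the solution of a parametric lexicographic linear program, it is piecewise affine in $\beta$.

\medskip\noindent
\textbf{Mechanism $\RB_D$.} Draw $\beta$ uniformly from $[0,D]$, and select an option according to $\xi(p,\beta)$.
\medskip

The mechanism is truthful for the expert, since her report affects neither the prices nor the budget. The randomness of the budget is needed for the bidders.

\begin{example}
Consider one asset and two bidders, with $w_1=1$ and $(v(1),v(2),v(\oslash))=(0,0.9,1)$. Fix the budget at $1/2$. If bidder $2$ bids $1/2$, she wins with certainty. If she bids $3/4$, the expert can afford to mix in $\oslash$, and bidder $2$ wins with probability only $2/3$. Under $\RB_{1/2}$, her winning probability instead rises from $1/2$ to $2/3$. \hfill$\qed$
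\end{example}

\begin{lemma}[cf.\ \citealp{H83}]\label{lem:demand}
Let $p,p'\in\R^{\calO}$ both have minimum $0$, and let $\beta$ be uniform on $[0,D]$. Then
\[
(p-p')\cdot\E[\xi(p,\beta)]\leq(p-p')\cdot\E[\xi(p',\beta)].
\]
\end{lemma}

\begin{proof}
Put $a=p-p'$, $f(\beta)=a\cdot\xi(p,\beta)$ and $g(\beta)=a\cdot\xi(p',\beta)$. We claim that, for every $z\geq0$,
\[
f(\beta)>z\quad\Longrightarrow\quad \beta>z\ \text{ and }\ g(\beta-z)>z.
\]
Let $x=\xi(p,\beta)$. Then $0\leq p'\cdot x=p\cdot x-f(\beta)<\beta-z$. So $\beta>z$, and $x$ is affordable at prices $p'$ with budget $\beta-z$. Let $x'=\xi(p',\beta-z)$, and suppose that $a\cdot x'\leq z$. Then $p\cdot x'=p'\cdot x'+a\cdot x'\leq\beta$. Each of $x$ and $x'$ is thus affordable when the other is chosen, so $x=x'$. This contradicts $a\cdot x>z$ and proves the claim.

By the claim, translation by $-z$ maps $\{\beta\in[0,D]:f(\beta)>z\}$ into $\{\beta\in[0,D]:g(\beta)>z\}$. Integrating over $z\geq0$ gives $\E[f^+]\leq\E[g^+]$, where $t^+=\max\{t,0\}$. Exchanging $p$ and $p'$ gives $\E[(-g)^+]\leq\E[(-f)^+]$. Hence $\E[f]\leq\E[g]$.
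\end{proof}

We turn to welfare. For $M\geq0$, define
\[
\rho(M)=\max_{0\leq\delta\leq M}\frac{M+1-\delta^2}{M+1-\delta}
=\begin{cases}
1+M(1-M), & M\leq\frac{\sqrt5-1}{2},\\[2pt]
1+\bigl(\sqrt{M+1}-\sqrt M\bigr)^2, & M\geq\frac{\sqrt5-1}{2}.
\end{cases}
\]
The maximum is attained at $\delta=\min\{M,\,M+1-\sqrt{M(M+1)}\}$. The fraction equals $1+\frac{\delta(1-\delta)}{M+1-\delta}$, so $\rho(M)\leq5/4=\rho(1/2)$. Also, $\rho(1)=4-2\sqrt2$.

\begin{lemma}\label{lem:welfare}
Consider any $W\in\R^{\calO}$ with maximum $M$, and any option $o$.
\begin{itemize}
\item[(a)] $\RB_{1/2}$ has $\E[\SW]\geq\SW(o)-1/4$.
\item[(b)] If $W\geq0$ and $\rho\geq\rho(M)$, then $\RB_{\rho/2}$ has $\E[\SW]\geq\SW(o)/\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D=\rho/2$, where $\rho=1$ in part (a), and let $\delta=p(o)$. The expert's value $V(\beta)=v\cdot\xi(p,\beta)$ is non-negative, non-decreasing and concave, and $V(\delta)\geq v(o)$. Put $g_s(\beta)=\min\{1,\beta/s\}$ for $s>0$, and $g_0=1$. Since $1-g_s$ has integral $s/2$ over $[0,\infty)$,
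\begin{equation}\label{eq:g}
\E[g_s]\geq1-s/\rho.
\end{equation}

(a) Concavity gives $V\geq v(o)g_\delta$, so $\E[V]\geq v(o)-\delta$. The bidders' expected value is at least $M-\E[\beta]=M-1/4$. The sum of these two bounds is $\SW(o)-1/4$.

(b) If $M=0$, all prices vanish and the mechanism is optimal, so let $M>0$. No price exceeds $M$. Hence the bidders' expected value is at least $M-\mu$, where
\[
\mu=\E[\min\{\beta,M\}]=c-c^2/\rho,\qquad c=\min\{M,D\}.
\]
The definition of $\rho(M)$ gives $\rho\cdot(M+1-c)\geq M+1-c^2$, which rearranges to $\mu\leq(1-1/\rho)(M+1)$. Put $A(s)=M-\mu+\E[g_s]$. We claim that
\begin{equation}\label{eq:A}
A(s)\geq\frac{M+1-s}{\rho}\qquad\text{and}\qquad A(M)\geq\frac{\max\{1,M\}}{\rho}.
\end{equation}
The first inequality follows from \eqref{eq:g} and the bound on $\mu$. It implies the second when $M\leq1$. When $M>1$, we use $\E[g_M]=\mu/M$ to get
\[
A(M)=M-\mu(1-1/M)\geq M-(1-1/\rho)(M-1/M)\geq M/\rho.
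\]

Budget $M$ buys any option, so $V(M)=1$. By concavity, $V(\delta)\geq u$, where $u=\max\{v(o),\delta/M\}$. Choose $\lambda\in[0,1]$ with $u=\lambda+(1-\lambda)\delta/M$. The function $\lambda g_\delta+(1-\lambda)g_M$ is at most $V$ at $0$, $\delta$ and $M$. It is affine between these points and constant after $M$, so it is at most $V$ everywhere. Using \eqref{eq:A} and $M-\delta+\delta/M\leq\max\{1,M\}$, we obtain
\begin{align*}
\E[\SW]&\geq\lambda A(\delta)+(1-\lambda)A(M)\\
&\geq\frac{\lambda(M+1-\delta)+(1-\lambda)(M-\delta+\delta/M)}{\rho}
=\frac{M-\delta+u}{\rho}\geq\frac{\SW(o)}{\rho}.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:rb}
In every single-parameter environment, $\RB_D$ is truthful for every $D>0$. Mechanism $\RB_{1/2}$ has regret at most $1/4$, and $\RB_{5/8}$ has approximation ratio at most $5/4$.
\end{theorem}

\begin{proof}
Suppose that bidder $i$ raises her bid from $w_i$ to $w_i'$, so that the prices change from $p$ to $p'$. Then $p-p'$ equals $(w_i'-w_i)a_i$ plus a constant vector. A constant vector has the same inner product with every lottery. So Lemma~\ref{lem:demand} shows that $\E[a_i(o)]$ does not decrease, and the mechanism is truthful. The guarantees follow from Lemma~\ref{lem:welfare} and $\rho(M)\leq5/4$.
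\end{proof}

The additive guarantee carries over to revenue. Suppose that the types are independent, and that $w_i$ has distribution function $F_i$, a positive density $f_i$ on an interval $[0,\bar w_i]$, and a non-decreasing virtual value $\varphi_i(w)=w-(1-F_i(w))/f_i(w)$.

\begin{corollary}\label{cor:revenue}
In a single-parameter environment with such priors, running $\RB_{1/2}$ on the virtual values is truthful. For each $v$, its expected revenue plus expected value for the expert is within $1/4$ of that of the best truthful, individually rational mechanism that knows $v$.
\end{corollary}

\begin{proof}
The monotonicity argument above and Lemma~\ref{lem:welfare}(a) both allow negative bids. Since each $\varphi_i$ is non-decreasing, the allocation is monotone in the actual bids. By \citet{M81}, the expected revenue of a truthful, individually rational mechanism is at most $\E[\sum_i\varphi_i(w_i)a_i(o)]$, with equality for our payments. Now apply Lemma~\ref{lem:welfare}(a) to $W=\sum_i\varphi_i(w_i)a_i$ at each profile.
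\end{proof}

\section{Ownership transfer with many bidders}\label{sec:asset}

We now consider the single-asset environment with the objective
\[
\SW_\alpha(o)=\alpha\,v(o)+\frac{w_o}{\max_iw_i},
\]
where $\alpha>0$, $w_\oslash=0$, and some bid is positive. The model of \citet{CFNV18} is the case $\alpha=1$ and $n=2$.

Let $M=1/\alpha$. Mechanism $\NRB$ rescales the bids so that the highest equals $M$, and then runs $\RB_{\rho(M)/2}$. If all bids are zero, it selects $\oslash$. The highest bidder now controls the scale of the prices, so she needs a separate argument.

\begin{lemma}\label{lem:top}
Fix a budget $\beta>0$. Under $\NRB$, a highest bidder with a positive bid cannot lower her winning probability by raising her bid.
\end{lemma}

\begin{proof}
Let bidder $i$ raise her bid from $b$ to $b'$, and put $\theta=b/b'\in(0,1)$. Her own price remains $0$. Every other price changes from $p(o)$ to $p'(o)=\theta p(o)+(1-\theta)M\geq p(o)$.

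Represent a lottery by its restriction $z$ to the options other than $i$, and let $|z|\leq1$ be the sum of its entries. There is an injective linear map $\Lambda$ such that $z$ is ranked above $\hat z$ exactly when $\Lambda(z-\hat z)$ is lexicographically positive. Let $z$ and $z'$ be the choices at prices $p$ and $p'$, and suppose for contradiction that $|z'|>|z|$.

The lottery $z'\neq z$ is affordable at $p$, so $z$ is not affordable at $p'$. Thus $\gamma=p'\cdot z/\beta$ exceeds $1$. We have $\gamma\beta=p'\cdot z\leq\theta\beta+(1-\theta)M|z|$, and therefore
\[
\theta\,p\cdot(\gamma z')=\gamma\,p'\cdot z'-\gamma(1-\theta)M|z'|\leq\gamma\beta-(1-\theta)M|z|\leq\theta\beta.
\]
Since $|z|<1$, it follows that for small $\epsilon>0$ the vector $z+\epsilon(\gamma z'-z)$ represents a lottery affordable at $p$. So $\Lambda(\gamma z'-z)$ is lexicographically non-positive. On the other hand, $z/\gamma$ is affordable at $p'$, so $\Lambda(z'-z/\gamma)$ is lexicographically non-negative. Hence $z=\gamma z'$, which contradicts $|z'|>|z|$.
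\end{proof}

\begin{theorem}\label{thm:nrb}
For any number of bidders, $\NRB$ is truthful and approximates $\SW_\alpha$ within $\rho(1/\alpha)$. For $\alpha=1$, this ratio is $4-2\sqrt2$.
\end{theorem}

\begin{proof}
Fix a bidder, and let $b_0$ be the highest of the other bids. If $b_0=0$, her winning probability is zero at bid $0$ and constant at positive bids. Otherwise, it is non-decreasing on $[0,b_0]$ by Theorem~\ref{thm:rb}, because the scaling factor is constant there. It is non-decreasing on $[b_0,\infty)$ by Lemma~\ref{lem:top}. Finally, $\SW_\alpha$ is $\alpha$ times the welfare $\SW$ of the rescaled profile, so Lemma~\ref{lem:welfare}(b) gives the ratio.
\end{proof}

The next theorem shows that all the constants in Theorems~\ref{thm:rb} and~\ref{thm:nrb} are best possible. Its proof keeps the bids fixed. In the worst case, therefore, the bidders' incentives cause no loss beyond that caused by the expert's.

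\begin{theorem}\label{thm:lower}
Consider one asset and $n\geq3$ bidders, and let $\epsilon=1/\sqrt{n-1}$. Every mechanism that is truthful for the expert has regret at least $1/4-2\epsilon$ and approximation ratio at least $\frac{5/4}{1+2\epsilon}$. Its ratio for $\SW_\alpha$ is at least $\frac{\rho(1/\alpha)}{1+2\epsilon}$.
\end{theorem}

\begin{proof}
Let $0<\delta<1$ and $M\geq\delta$, and fix the bids $(M,M-\delta,0,\dots,0)$. Let $x$ be the lottery when the expert values option $2$ at $1$ and all other options at $0$. Among the $n-1$ options other than $1$ and $2$, some option $z$ has $x_z\leq\epsilon^2$.

Let $x'$ be the lottery when she values option $2$ at $1$, option $z$ at $0$, and all other options at $1-\epsilon$. Her value for a lottery $y$ is now $1-\epsilon+\epsilon y_2-(1-\epsilon)y_z$. She weakly prefers $x'$ to $x$, so $x_2'\geq x_2-\epsilon$.

Let $L$ and $L'$ be the additive welfare losses at the two profiles. At the first, the optimum is $M+1-\delta$, and every option other than $2$ has welfare at most $M$. So $L\geq(1-\delta)(1-x_2)$. At the second, the optimum lies in $[M+1-\epsilon,M+1]$, and the expected welfare is at most $M+1-\delta x_2'$. So $L'\geq\delta x_2-2\epsilon$. Together,
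\[
\delta L+(1-\delta)L'\geq\delta(1-\delta)-2\epsilon.
\]
Taking $\delta=1/2$ gives the bound on regret.

If the ratio at both profiles is at most $r$, then $L\leq(1-1/r)(M+1-\delta)$ and $L'\leq(1-1/r)(M+1)$. Hence $(1-1/r)(M+1-\delta^2)\geq\delta(1-\delta)-2\epsilon$. For the $\delta$ that attains $\rho(M)$, this gives
\[
r\geq\frac{M+1-\delta^2}{M+1-\delta+2\epsilon}\geq\frac{\rho(M)}{1+2\epsilon}.
\]
Take $M=1/2$ for $\SW$. For $\SW_\alpha$, take $M=1/\alpha$, so that $\SW_\alpha=\alpha\SW$ at both profiles.
\end{proof}

\section{Beyond single-parameter bidders}\label{sec:two}

By Lemma~\ref{lem:demand}, $\RB_D$ satisfies the monotonicity condition \eqref{eq:mon} in every environment. An impossibility proof must therefore use more than monotonicity. The next lemma uses the envelope formula \eqref{eq:env}. It concerns an expert and a bidder whose values are both linear in the same allocation vector $q\in\R^d$.

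\begin{lemma}\label{lem:shift}
Let $v,v',w\in\R^d$, $h=v-v'$ and $t,\eta>0$. Let $\Omega\subseteq\R^d$ be a convex set that contains $w$, $w+tv$, $w+tv'$ and their translates by $\eta h$. Suppose that $q:[v',v]\times\Omega\to\R^d$ is truthful without payments in its first argument and truthful with payments in its second. Then
\[
h\cdot\bigl(q(v,w)-q(v',w+\eta h)\bigr)\leq h\cdot\bigl(q(v,w+\eta h+tv)-q(v',w+tv')\bigr).
\]
\end{lemma}

\begin{proof}
For $s$ in the segment $[v',v]$, let $U_s$ be the bidder's utility function when the expert reports $s$. For $\omega\in\{w,w+\eta h\}$, put $G_\omega(s)=U_s(\omega+ts)-U_s(\omega)$. For all $s,s'$ in the segment,
\begin{align*}
G_\omega(s)&=\int_0^ts\cdot q(s,\omega+\tau s)\ud\tau\geq\int_0^ts\cdot q(s',\omega+\tau s)\ud\tau\\
&=U_{s'}(\omega+ts)-U_{s'}(\omega)\geq G_\omega(s')+t(s-s')\cdot q(s',\omega+ts').
\end{align*}
The equalities are \eqref{eq:env}. The first inequality is the expert's truthfulness, and the second is \eqref{eq:sub} for the bidder. Thus $G_\omega$ itself satisfies \eqref{eq:sub}, with allocation $s\mapsto t\,q(s,\omega+ts)$. Writing $s_\tau=v'+\tau h$, we get from \eqref{eq:env} that
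\[
G_\omega(v)-G_\omega(v')=t\int_0^1h\cdot q(s_\tau,\omega+ts_\tau)\ud\tau.
\]
By \eqref{eq:mon} for the bidder, the integrand does not decrease when $\omega$ moves from $w$ to $w+\eta h$. Therefore
\[
G_{w+\eta h}(v)-G_w(v)\geq G_{w+\eta h}(v')-G_w(v').
\]
By \eqref{eq:sub} for $U_v$, the left side is at most $\eta h\cdot\bigl(q(v,w+\eta h+tv)-q(v,w)\bigr)$. By \eqref{eq:sub} for $U_{v'}$, the right side is at least $\eta h\cdot\bigl(q(v',w+tv')-q(v',w+\eta h)\bigr)$. Dividing by $\eta$ and rearranging proves the lemma.
\end{proof}

Consider the following \emph{two-minded auction} with $n\geq3$ bidders and assets $[n]=\{1,\dots,n\}$. Bidder $i$ may receive her \emph{small} bundle $\{i\}$, her \emph{large} bundle $[n]\setminus\{i\}$, or nothing. Her type lists her values for the small and the large bundle, in that order. A large bundle intersects both bundles of every other bidder. So there are two kinds of options: an option $S\subseteq[n]$ gives the bidders in $S$ their small bundles, and an option $o_i$ gives bidder $i$ her large bundle.

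\begin{theorem}\label{thm:two}
Every truthful mechanism for the two-minded auction has regret at least $1-1/n$.
\end{theorem}

\begin{proof}
We may assume that the regret is at most $1$. Since the expert's normalized values lie in $[0,1]$, at every profile we then have
\begin{equation}\label{eq:loss}
\max_oW(o)-\E[W]\leq2.
\end{equation}
Fix $0<\epsilon<1/2$ and $L>1/\epsilon$, and let every bidder bid $w^0=(L,nL+1)$. Let $v^0$ be the indicator of the option $[n]$. Choose $i$ such that $o_i$ has probability at most $1/n$ when the expert reports $v^0$. From now on, only the expert and bidder $i$ change their reports, and we omit the other bids.

Identify $s\in\R^2$ with the expert valuation that is $s_1$ when $i$ gets her small bundle, $s_2$ at $o_i$, and $0$ elsewhere. Let $v=(1,1-\epsilon)$ and $v'=(1,-1)$.

First, $v'-v^0$ equals $-1$ at $o_i$, equals $1$ at the options $S$ with $i\in S\neq[n]$, and vanishes elsewhere. At bid $w^0$, the options $S\neq[n]$ have total probability at most $2/L$, by \eqref{eq:loss}. So \eqref{eq:mon} for the expert gives
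\[
x_{o_i}(v',w^0)\leq x_{o_i}(v^0,w^0)+\frac2L\leq\frac1n+\frac2L.
\]
Second, at bid $w^0+Lv$ we have $W([n])-W(o_i)=\epsilon L-1$. So \eqref{eq:loss} gives
\[
x_{o_i}(v,w^0+Lv)\leq\frac2{\epsilon L-1}.
\]

Now apply Lemma~\ref{lem:shift} to the vector $q$ of probabilities that $i$ receives her two bundles. Here $h=(0,2-\epsilon)$. Take $t=L$, choose $\eta$ with $\eta h=(0,\epsilon)$, and let $w=w^0-(0,\epsilon)$. All the bids involved lie in $\Omega=\R_{\geq0}^2$. Dividing by $2-\epsilon$ and using $x_{o_i}(v',w+Lv')\geq0$, we get
\[
x_{o_i}(v,w)\leq x_{o_i}(v',w^0)+x_{o_i}(v,w^0+Lv)\leq\frac1n+\frac2L+\frac2{\epsilon L-1}.
\]
At the profile $(v,w)$, option $o_i$ has welfare $nL+2-2\epsilon$, and every other option has welfare at most $nL+1$. So the regret is at least $(1-2\epsilon)(1-x_{o_i}(v,w))$. Let $L\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Unrestricted valuations}\label{sec:unrestricted}

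We now allow several experts, and we extend Lemma~\ref{lem:shift} so that it shifts many reports at once. Let $\calC$ be $\R^d$ or $\R^d_{\geq0}$. By a \emph{truthful rule on $\calC$} we mean a map
\[
x:\calC^N\to\Bigl\{y\in\R^d_{\geq0}:\sum_oy_o\leq1\Bigr\}
\]
that is truthful for $N$ agents, each of whom has a type $u\in\calC$ and value $u\cdot x$. Some of the agents are experts, and the others may pay.

Suppose that some agents $i$ change their reports by vectors $h_i$. Let them do so one at a time, and apply \eqref{eq:mon} at each step. Any two values of $x$ are at distance at most $\sqrt2$, so for every $g\in\R^d$,
\begin{equation}\label{eq:move}
g\cdot x(\text{new profile})\geq g\cdot x(\text{old profile})-\sqrt2\sum_i\|h_i-g\|.
\end{equation}

\begin{lemma}\label{lem:measurable}
Every truthful rule on $\calC$ is Lebesgue measurable. The same holds when some reports are fixed.
\end{lemma}

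\begin{proof}
Fixing reports gives a truthful rule for fewer agents, so we use induction on $N$. The case $N=0$ is trivial. Let $U(u_1,\vc u_{-1})=\int_0^1u_1\cdot x(\tau u_1,\vc u_{-1})\ud\tau$. This is a limit of Riemann sums, so it is measurable in $\vc u_{-1}$ by induction. By \eqref{eq:sub} and \eqref{eq:env}, it is convex and Lipschitz in $u_1$, with subgradient $x$. Hence $U$ is jointly measurable. The set of interior profiles at which some left and right partial derivatives in $u_1$ differ is then measurable. Its sections in $u_1$ are null by convexity, so the set is null. At all other interior profiles, $x=\nabla_{u_1}U$.
\end{proof}

Single out one expert. Write $v$ for her report and $\vc u$ for the other reports. Fix $\epsilon>0$, and let $\vc Z$ consist of one noise vector $Z_i$ for each other agent. These vectors are independent, and each has a smooth density supported in $[\epsilon/2,\epsilon]^d$. Define
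\[
\tilde x(v,\vc u)=\E[x(v,\vc u+\vc Z)].
\]
For each $v$, this is a smooth function of $\vc u$ when the $u_i$ range over the open convex set $\calC_\epsilon=\operatorname{int}\calC-(\epsilon/2)\vc1$, which contains $\calC$. It is still truthful for the expert. Translating and averaging preserve cyclic monotonicity, so $\tilde x$ is the gradient of a convex function in each $u_i$. Its Jacobian in each $u_i$ is therefore symmetric and positive semidefinite.

Let $K$ be the closed convex hull of the range of $x$, and let $F(v)$ be the set of maximizers of $v\cdot y$ over $y\in K$. The next lemma says that the expert has no more influence than she would have as a dictator over $K$.

\begin{lemma}\label{lem:range}
For all $v,v'\in\calC$ and $\vc u\in\calC^{N-1}$, there are $y\in F(v)$ and $y'\in F(v')$ such that
\[
(v-v')\cdot\bigl(\tilde x(v,\vc u)-\tilde x(v',\vc u)\bigr)\leq(v-v')\cdot(y-y').
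\]
\end{lemma}

\begin{proof}
Write $\vc u+w$ for the profile in which $w$ is added to every $u_i$. Let $q(s,w)=\tilde x(s,\vc u+w)$ on the open convex set $\Omega=\{w:u_i+w\in\calC_\epsilon\text{ for all }i\}$, which contains $\calC$. The Jacobian of $q$ in $w$ is a sum of symmetric positive semidefinite matrices. So $q(s,\cdot)$ is the gradient of a convex function, and Lemma~\ref{lem:shift} applies. Taking $w=0$ and letting $\eta\to0$, we obtain, for every $t>0$,
\[
(v-v')\cdot\bigl(\tilde x(v,\vc u)-\tilde x(v',\vc u)\bigr)\leq(v-v')\cdot\bigl(q(v,tv)-q(v',tv')\bigr).
\]
The values of $q$ lie in the compact set $K$. So it suffices to show that, for each $s\in\calC$, every limit point of $q(s,ts)$ as $t\to\infty$ lies in $F(s)$. Take any profile $(v^*,\vc u^*)$. The expert's truthfulness and \eqref{eq:move} with $g=ts$ give
\[
s\cdot x(s,\vc u+\vc Z+ts)\geq s\cdot x(v^*,\vc u+\vc Z+ts)\geq s\cdot x(v^*,\vc u^*)-\frac{\sqrt2}{t}\sum_i\|u_i+Z_i-u_i^*\|.
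\]
Taking expectations shows that every limit point $y$ has $s\cdot y\geq s\cdot x(v^*,\vc u^*)$. The profile was arbitrary, so $y\in F(s)$.
\end{proof}

We can now prove the separation theorem. Valuations are \emph{unrestricted} if each bidder may have any valuation in $\R^{\calO}$. A mechanism is \emph{non-imposing} if $\sup x_o=1$ for every option $o$, where the supremum is over all profiles. Every onto or unanimous mechanism is non-imposing. Let $\fav(v)$ be the favorite option of $v$, with ties broken in a fixed order.

\begin{theorem}\label{thm:separation}
Let $m\geq3$, and let valuations be unrestricted. For every truthful non-imposing mechanism $x$ with $k\geq1$ experts and $n\geq0$ bidders, there are constants $\kappa_0,\dots,\kappa_k\geq0$ with sum $1$, and a truthful mechanism $y$ that depends only on the bids, such that
\[
x(\vc v,\vc w)=\kappa_0\,y(\vc w)+\sum_{j=1}^k\kappa_j\,e_{\fav(v_j)}
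\]
for almost every profile in $(\R^{\calO})^{k+n}$. Conversely, the right side is always a truthful mechanism.
\end{theorem}

\begin{proof}
The converse is immediate. For the main claim, note that $x$ is a truthful rule on $\R^{\calO}$ with $K=\Delta$. Fix an expert $j$, and smooth over the other reports $\vc u$. Let $V_a$ be the open set of valuations whose unique favorite option is $a$. Then $F(v)=\{e_a\}$ for $v\in V_a$.

\medskip\noindent
\emph{Step 1: only her favorite option matters.} Fix $\vc u$ and omit it. For $v,v'\in V_a$, Lemma~\ref{lem:range} gives
\[
v\cdot\bigl(\tilde x(v)-\tilde x(v')\bigr)+v'\cdot\bigl(\tilde x(v')-\tilde x(v)\bigr)\leq0.
\]
Both terms are non-negative by truthfulness, so both vanish. Thus $v\cdot\tilde x(v')=v\cdot\tilde x(v)=v\cdot\tilde x(v'')$ for all $v,v',v''\in V_a$. Since $V_a$ is open, $\tilde x$ takes a single value $\pi_a(\vc u)$ on $V_a$.

\medskip\noindent
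\emph{Step 2: she controls a fixed probability.} Let $v$ have exactly two favorite options, $a$ and $b$. It lies in the closures of both $V_a$ and $V_b$, so truthfulness gives $v\cdot(\pi_a-\pi_b)=0$. Such vectors span the hyperplane $\{v:v(a)=v(b)\}$. Hence $\pi_a-\pi_b=\kappa_{ab}(e_a-e_b)$, where $\kappa_{ab}=\kappa_{ba}$, and truthfulness gives $\kappa_{ab}\geq0$. Summing around a triangle $a,b,c$ shows that $\kappa_{ab}=\kappa_{bc}=\kappa_{ca}$. So all these numbers equal one number $\kappa(\vc u)\in[0,1]$, which is smooth in $\vc u$.

The Jacobian of $\pi_a-\pi_b$ in $u_i$ is symmetric, and it equals $(e_a-e_b)(\nabla_{u_i}\kappa)^\top$. So $\nabla_{u_i}\kappa$ is a multiple of $e_a-e_b$ for every pair $a\neq b$. Since $m\geq3$, it is zero. Thus $\kappa$ does not depend on $\vc u$.

\medskip\noindent
\emph{Step 3: removing the noise.} Let $\epsilon\to0$ along a sequence on which $\kappa$ converges, and call the limit $\kappa_j$. For each $v$, the function $\tilde x(v,\cdot)$ converges to $x(v,\cdot)$ locally in $L^1$. Hence, for all options $a,b$ and all $v\in V_a$ and $v'\in V_b$,
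\[
x(v,\vc u)-\kappa_je_a=x(v',\vc u)-\kappa_je_b\qquad\text{for almost every }\vc u.
\]
Do this for every expert, and put $R(\vc v,\vc w)=x(\vc v,\vc w)-\sum_j\kappa_je_{\fav(v_j)}$. Changing the experts' reports one at a time shows that $R(\vc v,\vc w)=R(\vc v^*,\vc w)$ for almost every $(\vc v,\vc v^*,\vc w)$. By Fubini's theorem, we can fix $\vc v^*$ such that $r(\vc w)=R(\vc v^*,\vc w)$ equals $R(\vc v,\vc w)$ for almost every $(\vc v,\vc w)$.

\medskip\noindent
\emph{Step 4: the remainder is a mechanism.} The map $r$ differs from $x(\vc v^*,\cdot)$ by a constant vector, so it is truthful for the bidders with the same payments. Its entries sum to $\kappa_0=1-\sum_{j\geq1}\kappa_j$. For each option $a$, the profiles $\vc v$ in which no expert favors $a$ have positive measure. So $r_a\geq0$ almost everywhere. If $r_a(\vc w)<0$ at some $\vc w$, then \eqref{eq:move} with $g=-e_a$ would give $r_a<0$ on a neighborhood of $(w_1-e_a,\dots,w_n-e_a)$. Hence $r\geq0$ everywhere, and $\kappa_0\geq0$. If $\kappa_0>0$, take $y=r/\kappa_0$. Otherwise $r=0$, and any constant $y$ will do.
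\end{proof}

The exceptional null set is needed, since an expert may be allowed to break ties among the bidders.

The theorem links the two classical characterizations. By \eqref{eq:move} with $g=e_o$, a non-imposing mechanism has $x_o$ arbitrarily close to $1$ on open sets of profiles. With no bidders, $y$ is constant, so this forces $\kappa_0=0$. We thus recover the random dictatorship theorem of \citet{H80}, up to a null set.

For the other side, recall the theorem of \citet{R79}: with $m\geq3$ and unrestricted valuations, every deterministic, onto, truthful mechanism for bidders is an \emph{affine maximizer}. That is, it maximizes $\sum_i\lambda_iw_i(o)+c_o$ for some constants $c_o$ and weights $\lambda_i\geq0$ that are not all zero.

\begin{corollary}
Let $m\geq3$ and $n\geq1$, and let valuations be unrestricted.
\begin{itemize}
\item[(a)] Every deterministic, onto, truthful mechanism agrees almost everywhere with the dictatorship of one expert or with an affine maximizer of the bids.
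\item[(b)] Every truthful mechanism with finite regret agrees almost everywhere with a mechanism that ignores all the experts.
\end{itemize}
\end{corollary}

\begin{proof}
(a) By Step 3, each $\kappa_j$ with $j\geq1$ is $0$ or $1$. If none of them is $1$, then $y=x(\vc v^*,\cdot)$ is deterministic. It is onto, because $x$ selects each option on an open set of profiles. Roberts' theorem now applies.

(b) Finite regret implies non-imposition, as one sees by letting a bidder's value for a single option tend to infinity. Suppose that $\kappa_j>0$ for some $j\geq1$. Then the favorite option of expert $j$ has probability at least $\kappa_j$ at almost every profile, however much the bidders dislike it. So the regret is infinite.
\end{proof}

\section{Welfare bounds for several experts}\label{sec:many}

Our last bounds apply to all truthful mechanisms, including imposing ones.

\begin{theorem}\label{thm:many}
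Let there be $k\geq1$ experts.
\begin{itemize}
\item[(a)] Every single-parameter environment has a truthful mechanism with regret at most $k-3/4$, and one with ratio at most $k+1/4$. No regret below $k-1$ and no ratio below $k$ can be guaranteed over all single-asset environments.
\item[(b)] Every environment has a truthful mechanism with regret at most $k$, and one with ratio at most $k+1$. No smaller regret can be guaranteed over two-minded auctions. No smaller ratio can be guaranteed over environments in which a single bidder may buy at most one of several assets.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Upper bounds.} In (a), running $\RB_{1/2}$ with expert $1$ alone has regret at most $1/4+(k-1)$. For the ratio, run $\RB_{5/8}$ with expert $1$ with probability $\frac{5/4}{k+1/4}$, and make each other expert a dictator with probability $\frac1{k+1/4}$. By Theorem~\ref{thm:rb}, the expected welfare is at least $\frac{W(o)+v_1(o)+k-1}{k+1/4}$ for every $o$. In (b), VCG on the bids has regret at most $k$. A uniform choice among VCG and the $k$ dictatorships has ratio at most $k+1$.

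\medskip\noindent
\emph{Regret in (b).} Given a truthful mechanism $x$, consider the one-expert mechanism $(v,\vc w)\mapsto x(v,\dots,v,k\vc w)$. It is truthful for the bidders once the payments are divided by $k$. It is truthful for the expert, as one sees by changing the $k$ copies of her report one at a time. Its regret is at most $1/k$ times that of $x$. By Theorem~\ref{thm:two}, $x$ has regret at least $k(1-1/n)$.

\medskip\noindent
\emph{The remaining lower bounds.} Let $N=k$ in (a) and $N=k+1$ in (b). Let $\ell$ be a large integer, and put $d=N(\ell-1)+1$. In (a), take one asset and $d$ bidders who all bid zero. In (b), take one bidder with a private value for each of $d$ assets. In both cases there are $d$ options besides $\oslash$. Restrict attention to experts who value $\oslash$ at zero. The mechanism then gives a truthful rule on $\R^d_{\geq0}$ with $N$ agents, of whom the first $N-1$ are experts.

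Choose one of the $d$ options, $o$, uniformly at random. Split the others uniformly at random into sets $T_1,\dots,T_N$ of size $\ell-1$. With independent noise vectors $Z_j$ as in Section~\ref{sec:unrestricted}, put
\[
u_j'=\vc1_{T_j}+Z_j,\qquad u_j=u_j'+e_o,\qquad
P_j=\E\bigl[x_o(u_1',\dots,u_j',u_{j+1},\dots,u_N)\bigr].
\]
Fix $1\leq j<N$. Condition on $o$, the partition and $Z_j$, and apply Lemma~\ref{lem:range} to expert $j$ with $v=u_j$ and $v'=u_j'$. The support function of $K$ is differentiable almost everywhere, so $F(u_j)$ is almost surely a single point $y(u_j)$. Since the points of $K$ are non-negative, we get $P_{j-1}-P_j\leq\E[y_o(u_j)]$. Given $T_j\cup\{o\}$ and $Z_j$, which determine $u_j$, the option $o$ is uniform in a set of size $\ell$. Hence $P_{j-1}-P_j\leq1/\ell$.

The profile in $P_{N-1}$ is determined by $T_1,\dots,T_{N-1}$, by $T_N\cup\{o\}$ and by the noise. Given these, $o$ is again uniform in a set of size $\ell$. So $P_{N-1}\leq1/\ell$, and therefore $P_0\leq N/\ell$.

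Consider the profile $(u_1,\dots,u_N)$, with the experts' valuations normalized. Option $o$ has welfare between $N/(1+\epsilon)$ and $N(1+\epsilon)$, and every other option has welfare at most $1+N\epsilon$. So, for some realization of the profile, the expected welfare is at most $1+N\epsilon+N^2(1+\epsilon)/\ell$. Letting $\ell\to\infty$ and $\epsilon\to0$ rules out any regret below $N-1$ and any ratio below $N$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For single-parameter bidders, a random budget of artificial money is a worst-case optimal way to include a participant who cannot pay. With two parameters, no truthful mechanism improves on the worst-case regret of ignoring her. With unrestricted valuations, a non-imposing mechanism must in effect decide in advance whether to listen to the bidders or to one expert.

Some questions are not settled here. Our lower bounds become tight as the environment grows, and we make no optimality claim for a fixed number of bidders. With several experts and single-parameter bidders, our bounds are $1/4$ apart. The lower bound of $k+1$ on the ratio uses a bidder with many parameters, and we do not know whether two parameters suffice, as they do for regret. Finally, Lemma~\ref{lem:top} is specific to one asset. It would be interesting to find the optimal ratio in general single-parameter environments when the bidders' welfare is divided by its maximum.

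\end{document}
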